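\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\title{\bf A short proof of the first isola of instability\\
of Stokes waves in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berti, Maspero and Ventura proved that a deep-water Stokes wave of small
amplitude $\e$ has an isola of unstable eigenvalues of size $\e^4$ near
$\frac34\im$. Their proof expands a Kato reduction to fourth order and
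evaluates the result by computer algebra. We prove the same theorem, with all
its constants, by a short hand computation. When the surface is parametrized by
the travel time of the fluid particles, the eigenvalue problem becomes a scalar
equation with constant coefficients, apart from a term of order $\e^3$ and a
term that sees only negative frequencies. As a result the two resonant modes do
not interact below order four, and their interaction at order four consists of
two terms, $\frac38-\frac{81}{512}$.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

A Stokes wave \cite{Stokes} is a periodic gravity wave that moves over an
irrotational fluid without changing shape. Benjamin and Feir \cite{BF} found
that long modulations destabilize such a wave. This was proved by
Bridges--Mielke \cite{BrM} in finite depth and by Nguyen--Strauss \cite{NS} in
deep water, and Berti--Maspero--Ventura \cite{BMV1} showed that the unstable
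eigenvalues near the origin trace a figure eight.

There is also unstable spectrum away from the origin. It forms small closed
curves, called \emph{isolas}, which were computed numerically by
Deconinck--Oliveras \cite{DO} and expanded formally by
Creedon--Deconinck--Trichtchenko \cite{CDT}. In finite depth, rigorous results
are due to Hur--Yang \cite{HY} for the first isola, to
Berti--Corsi--Maspero--Ventura \cite{BCMV} for the higher ones, and to
Rodrigues--Sun--Yang \cite{RSY} for large waves. The first isola typically has
size $\e^2$, where $\e$ is the amplitude. Hsiao--Hur--Yang \cite{HHY} found the
same size in deep water with nonzero constant vorticity. For irrotational deep
water, however, the coefficient of $\e^2$ vanishes, and Berti--Maspero--Ventura
\cite{BMV} proved that the isola opens at order $\e^4$. We know of no other
proof of their theorem. The purpose of this paper is to give a much shorter
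one.

Let $\cL_{\mu,\e}$ be the linearization at the Stokes wave with Floquet
exponent $\mu$, defined in \eqref{L} below.

\smallskip\noindent
$\bullet$ {\bf Notation.} Given monomials $m_1,\dots,m_p$ in some small
variables, $r(m_1,\dots,m_p)$ stands for a sum $\sum_j m_jf_j$ with $f_j$
real-valued and analytic. In particular it is bounded by $C\sum_j|m_j|$. We
write $\cO(\e^n)$ for $\e^n$ times an analytic function of the parameters, with
values in $\bC$ or in a Sobolev space. A prime means $\pa_x$, and
$\langle f\rangle$ is the mean of $f$ over $\bT=\bR/2\pi\bZ$.

\begin{teo}[{\cite[Theorem 1.1]{BMV}}]\label{main}
There are $\e_1,\delta_0>0$ and real analytic functions
$\mu_+\le\mu_0\le\mu_-$ from $[0,\e_1)$ to
$(\frac14-\delta_0,\frac14+\delta_0)$, with
\begin{equation}\label{mus}
\mu_0(\e)=\frac14-\frac{57}{64}\e^2+r(\e^3),\qquad
\mu_\pm(\e)=\mu_0(\e)\mp\frac{111\sqrt3}{1024}\e^4+r(\e^5),
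\end{equation}
which have the following properties. For $|\mu-\frac14|<\delta_0$ and
$0\le\e<\e_1$, the spectrum of $\cL_{\mu,\e}$ near $\frac34\im$ consists of the
two eigenvalues
\begin{equation}\label{eigs}
\lambda^\pm(\mu,\e)=
\begin{cases}
\im\sigma(\mu,\e)\pm\frac12\sqrt{\Delta(\mu,\e)}
 &\text{if }\mu_+(\e)<\mu<\mu_-(\e),\\[1mm]
\im\sigma(\mu,\e)\pm\frac\im2\sqrt{|\Delta(\mu,\e)|}
 &\text{otherwise.}
\end{cases}
\end{equation}
The functions $\sigma,\Delta$ are real analytic, $\Delta>0$ exactly in the
first case, and
\begin{align}
\sigma(\mu_0(\e)+\nu,\e)&=\frac34+\frac43\nu-\frac{55}{32}\e^2
 +r(\e^3,\nu\e^2,\nu^2),\label{sigma}\\
\Delta(\mu_0(\e)+\nu,\e)&=\frac{4107}{65536}\e^8-\frac{16}{9}\nu^2
 -\frac{37}{128}\nu\e^6+r(\e^9,\nu\e^7,\nu^2\e^2,\nu^3).\label{Delta}
\end{align}
For fixed $\e\in(0,\e_1)$, as $\mu$ runs over $[\mu_+(\e),\mu_-(\e)]$, the two
eigenvalues trace a closed analytic curve that bounds a convex region and meets
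the imaginary axis at right angles.
\end{teo}

Two comments on the statement are in order.

\smallskip
1. After centering and division by $\e^4$, the isola converges to the ellipse
with horizontal semiaxis $\beta_*:=\frac{37\sqrt3}{512}$ and vertical semiaxis
$2\beta_*$.

\smallskip
2. The operator determines $\sigma$, $\Delta$ and $\mu_\pm$, whereas $\mu_0$ is
a choice of origin for $\nu$. Moving $\mu_0$ by a multiple of $\e^6$ changes
the coefficient of $\nu\e^6$ in \eqref{Delta} and no other displayed
coefficient. We choose $\mu_0$ so as to obtain the value in \cite{BMV}.

\smallskip
We now explain what is simplified. The proof in \cite{BMV} starts from the
fourth-order expansion of the Stokes wave. It expands the spectral projector
and Kato's transformation in the Fourier basis, where the resonant harmonics
$0$ and $2$ are linked through many intermediate modes. The coefficient that
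opens the isola is a combination of some three dozen terms, most of them sums
themselves, which are evaluated with Mathematica.

We use instead the eigenfunctions $e_j$ of the transport along the surface, and
we replace the system by a scalar equation. Only two things prevent this
equation from being diagonal in the basis $e_j$. One is the variation of a
single coefficient $A$, which is constant up to $\cO(\e^3)$ by an exact
identity. The other is the difference between $|D_\mu|$ and $D_\mu$, where
$D_\mu:=-\im\pa_x+\mu$. This difference sees only negative frequencies, and the
negative-frequency parts of $e_0$ and $e_2$ have sizes $\e$ and $\e^3$. Each of
the two effects first couples $e_0$ to $e_2$ at order $\e^4$, so only leading
terms have to be computed, and $e^{-\im x}$ is the only intermediate mode that
contributes. The few coefficients of the Stokes wave that enter are derived
here.

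Several ingredients come from earlier work. The scalar equation and the
transport coordinate appear in He--Cao--Xiao \cite[Sections 2.2 and 2.4]{HCX},
who use them for three-dimensional perturbations; a reduction to constant
coefficients at high frequency also underlies \cite{RSY}. Lyapunov--Schmidt
reduction was used for the spectrum near the origin in \cite{NS}. The identity
for $A$ is the steady periodic form of Wu's formula for the normal derivative
of the pressure \cite{Wu}. Keeping only the extreme harmonic at each order in
$\e$ is a device used in \cite{BCMV}, and writing the discriminant as a
difference of squares follows \cite{BMV}. Our contribution is the observation
that, in deep water, these tools remove the degeneracy and reduce the coupling
to two terms.

\paragraph{The Stokes waves.}
The fluid is two-dimensional, incompressible, irrotational and at rest at
infinite depth, and gravity equals $1$. A Stokes wave is steady in a frame
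moving with speed $c$. In that frame its surface is a streamline on which
Bernoulli's law holds. We take from the literature only the existence of the
waves and the form of the linearized operator; see \cite[Section 2]{BMV1} and
\cite{BMV2,NS}.

The existence statement is as follows. For small $\e$ there is a
$2\pi$-periodic Stokes wave with even profile $\eta_\e=\e\cos x+\cO(\e^2)$ and
speed $c=1+\cO(\e^2)$. Its fluid domain is the image of the lower half-plane
under a conformal map $z$, with $z-\mathrm{id}$ bounded and $2\pi$-periodic. On
the real line
\[
z(x)=X(x)+\im Y(x),\qquad X=x+\cO(\e)\ \text{ is odd},\qquad Y=\eta_\e\circ X .
\]
For any fixed $k$, both $c$ and $z'\in H^k(\bT)$ are analytic in $\e$ near $0$.

\paragraph{Linearization and Floquet exponent.}
Let $(V(x),B(x))$ be the fluid velocity at the surface point $z(x)$, measured
in the frame at rest. Define
\begin{equation}\label{qA}
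q:=\frac{c-V}{X'},\qquad A:=\frac{1-qB'}{qX'} .
\end{equation}
In the notation of \cite{BMV1,BMV}, $q=1+p_\e$ and $qA=1+a_\e$. In the good
unknown and the conformal variable, the linearized operator with Floquet
exponent $\mu$ is
\begin{equation}\label{L}
\cL_{\mu,\e}=
\begin{bmatrix}\im D_\mu\circ q&|D_\mu|\\-qA&\im qD_\mu\end{bmatrix}
:H^1(\bT,\bC^2)\to L^2(\bT,\bC^2).
\end{equation}
It is analytic in $(\mu,\e)$ near $(\frac14,0)$, since $|D_\mu|$ is affine in
$\mu\in(0,1)$.

\paragraph{The spectrum at zero amplitude.}
At $\e=0$ we have $q=A=1$, and the eigenvalues are $\im(k_j\pm\sqrt{|k_j|})$,
where
\[
k_j:=j+\mu,\qquad j\in\bZ .
\]
For $\mu=\frac14$ the point $\frac34\im$ is an isolated double eigenvalue,
carried by the harmonics $j=0$ and $j=2$. By continuity of the Riesz projector,
for $(\mu,\e)$ near $(\frac14,0)$ the spectrum in a small disc around
$\frac34\im$ consists of two eigenvalues, counted with multiplicity. The next
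theorem locates them. We call $(\omega,\mu,\e)=(\frac34,\frac14,0)$ the
\emph{base point}, and put $w:=\omega-\frac34$ and $\delta:=\mu-\frac14$.

\begin{teo}\label{matrix}
There is a matrix $M=(M_{lj})_{l,j\in\{0,2\}}$, analytic in
$(\omega,\mu,\e)\in\bC\times\bR^2$ near the base point and Hermitian for real
$\omega$, with the following properties.

(i) The number $\im\omega$ is an eigenvalue of $\cL_{\mu,\e}$ if and only if
$\det M=0$.

(ii) Up to remainders $r(w^2,w\delta,\delta^2,w\e^2,\delta\e^2,\e^3)$,
\begin{equation}\label{diag}
M_{00}=w-2\delta-\tfrac1{16}\e^2,\qquad
M_{22}=-3w+2\delta-\tfrac{27}8\e^2 .
\end{equation}
The function $\e^{-4}M_{20}$ is analytic and equals $\frac{111}{512}$ at the
base point.
\end{teo}

In Section \ref{sec2} we construct $M$, prove (i), and deduce Theorem
\ref{main} from Theorem \ref{matrix}. Sections \ref{sec3} and \ref{sec4}
prove (ii).

\section{Reduction to a $2\times2$ matrix and splitting of the eigenvalues}
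\label{sec2}

\paragraph{The travel time.}
In the moving frame, surface particles move along the $x$-axis with speed $q$.
Their normalized travel time is
\[
s(x):=\kappa\int_0^x\frac{dy}{q(y)},\qquad \kappa:=\langle1/q\rangle^{-1},
\]
so that $s(x)-x$ is $2\pi$-periodic. We keep $x$ as the independent variable,
but use the scalar product and the periodic functions
\begin{equation}\label{ej}
(f,g):=\langle f\bar g\,s'\rangle,\qquad
e_j:=e^{\im(k_js-\mu x)}=e^{\im jx}e^{\im k_j(s-x)} .
\end{equation}
The $e_j$ are orthonormal and analytic in $(\mu,\e)$. Set
\[
\Lambda:=qD_\mu-\omega,\qquad
\cQ:=\Lambda A^{-1}\Lambda-q|D_\mu|:H^2(\bT)\to L^2(\bT).
\]
Since $qs'=\kappa$ is constant, $qD_\mu$ and $q|D_\mu|$ are symmetric for
$(\cdot,\cdot)$, and so is $\cQ$ when $\omega$ is real. For the same reason
\begin{equation}\label{transport}
qD_\mu e_j=\kappa k_je_j,\qquad \Lambda e_j=\ell_je_j,\qquad
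\ell_j:=\kappa k_j-\omega .
\end{equation}

\paragraph{The matrix $M$.}
At the base point $\cQ$ multiplies $e^{\im jx}$ by
\[
(j-\tfrac12)^2-|j+\tfrac14|=
\begin{cases}j(j-2)&\text{if }j\ge0,\\ j^2+\frac12&\text{if }j<0.\end{cases}
\]
Let $\Pi f:=(f,e_0)e_0+(f,e_2)e_2$ and $\Pi^\perp:=1-\Pi$. Then
\[
G:=(\Pi^\perp\cQ\,\Pi^\perp+\Pi)^{-1}:L^2(\bT)\to H^2(\bT)
\]
exists at the base point. Hence it exists and is analytic nearby, and it
commutes with $\Pi$. For $l,j\in\{0,2\}$ define the analytic functions
\[
v_j:=\Pi^\perp\cQ e_j,\qquad M_{lj}:=\big(\cQ(e_j-Gv_j),e_l\big).
\]
For real $\omega$ both $\cQ$ and $G$ are symmetric. Therefore
\begin{equation}\label{M}
M_{lj}=(\cQ e_j,e_l)-(Gv_j,v_l),
\end{equation}
and $M$ is Hermitian.

\begin{proof}[Proof of Theorem \ref{matrix}(i)]
After its first row is multiplied by $q$, the equation
$\cL_{\mu,\e}h=\im\omega h$ reads
\[
\im\Lambda(qh_1)+q|D_\mu|h_2=0,\qquad qh_1=\im A^{-1}\Lambda h_2 .
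\]
The second equation determines $h_1$ and shows that $h\in H^1$ exactly when
$h_2\in H^2$. The first then becomes $\cQ h_2=0$. Write
$\Pi h_2=\sum_j\alpha_je_j$. The equation $\Pi^\perp\cQ h_2=0$ is equivalent to
$h_2=\sum_j\alpha_j(e_j-Gv_j)$, and the remaining equation $\Pi\cQ h_2=0$ is
then $M\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{matrix}]
{\bf (Eigenvalues).}
By \eqref{diag} and the implicit function theorem,
$M_{jj}=u_j\cdot(\omega-\omega_j(\mu,\e))$. Here $u_0,u_2$ are real analytic
and equal $1,-3$ at the base point, and
\[
\omega_0=\tfrac34+2\delta+\tfrac1{16}\e^2+r(\delta^2,\delta\e^2,\e^3),\qquad
\omega_2=\tfrac34+\tfrac23\delta-\tfrac98\e^2+r(\delta^2,\delta\e^2,\e^3).
\]
Their half-sum $m$ and half-difference $\tau$ are
\begin{equation}\label{mtau}
m=\tfrac34+\tfrac43\delta-\tfrac{17}{32}\e^2+r(\delta^2,\delta\e^2,\e^3),\qquad
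\tau=\tfrac23\delta+\tfrac{19}{32}\e^2+r(\delta^2,\delta\e^2,\e^3).
\end{equation}
Since $M_{02}=\overline{M_{20}}$ for real $\omega$, we obtain
\[
\frac{\det M}{u_0u_2}=(\omega-m)^2-\tau^2+\e^8H(\omega,\mu,\e),
\]
where $H$ is real analytic and equals $\frac13(\frac{111}{512})^2=\beta_*^2$ at
the base point.

To remove the dependence of $H$ on $\omega$, replace the factor $\e^8$ by an
independent variable $t$. The Weierstrass preparation theorem writes the
resulting function as a nonvanishing factor $U$ times a monic quadratic
polynomial in $\omega$. By uniqueness, $U=1$ when $t=0$. Completing the square
gives
\[
(\omega-m)^2-\tau^2+tH=U\cdot\big[(\omega-m-tm_1)^2-\tau^2+tE\big],
\]
with $m_1,E$ real analytic in $(\mu,\e,t)$. Differentiating in $t$ at $t=0$ and
at the base point shows that $E(\frac14,0,0)=\beta_*^2$. Now put $t=\e^8$ and
$\beta:=\sqrt E$. The eigenvalues near $\frac34\im$ are
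\begin{equation}\label{roots}
\im\sigma\pm\tfrac12\sqrt\Delta,\qquad\text{where}\quad
\sigma:=m+\e^8m_1,\quad \Delta:=4(\e^8\beta^2-\tau^2).
\end{equation}

{\bf (Unstable interval).}
At $(\frac14,0)$ the function $\tau/\beta$ vanishes and has $\mu$-derivative
$2/(3\beta_*)$. It is therefore increasing in $\mu$ nearby, and the equation
$\tau/\beta=\xi$ has an analytic solution $\mu=\hat\mu(\xi,\e)$. By
\eqref{mtau},
\[
\mu_c(\e):=\hat\mu(0,\e)=\tfrac14-\tfrac{57}{64}\e^2+r(\e^3),\qquad
\hat\mu(\xi,\e)=\mu_c(\e)+\tfrac32\beta_*\xi+r(\xi^2,\xi\e).
\]
Define
\[
\mu_\pm(\e):=\hat\mu(\mp\e^4,\e),\qquad
\mu_0(\e):=\mu_c(\e)+\tfrac{333}{4096}\e^6 .
\]
Then \eqref{mus} holds, and $\mu_+\le\mu_0\le\mu_-$ for small $\e$. Moreover
$\Delta>0$ means $|\tau/\beta|<\e^4$, that is, $\mu_+<\mu<\mu_-$. Taking
$\delta_0$ and then $\e_1$ small, we get \eqref{eigs}.

{\bf (Expansions).}
Let $\mu=\mu_0+\nu$. Inserting $\delta=\nu-\frac{57}{64}\e^2+r(\e^3)$ in
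\eqref{mtau} gives \eqref{sigma}. Since $\tau$ vanishes at $\mu_c$ and
$\pa_\mu\tau=\frac23+r(\delta,\e^2)$, we have
\[
4\tau^2=\tfrac{16}9\big(\nu+\tfrac{333}{4096}\e^6\big)^2
 \big(1+r(\nu,\e^2)\big).
\]
Subtracting this from
$4\e^8\beta^2=\frac{4107}{65536}\e^8+r(\e^9,\nu\e^8)$ gives \eqref{Delta}.

{\bf (Isola).}
Put $\mu=\hat\mu(\e^4\sin\theta,\e)$ with $\theta\in\bT$. Then
$\Delta=4\e^8\beta^2\cos^2\theta$, so the two eigenvalues together trace the
closed analytic curve
\[
\Gamma_\e(\theta):=\e^4\beta(\mu,\e)\cos\theta+\im\sigma(\mu,\e).
\]
We have
$\sigma(\hat\mu(\xi,\e),\e)-\sigma(\mu_c,\e)=2\beta_*\xi+r(\xi^2,\xi\e)$.
Hence $\e^{-4}\big(\Gamma_\e(\theta)-\im\sigma(\mu_c,\e)\big)$ is analytic in
$(\theta,\e)$, and at $\e=0$ it is the ellipse
$\beta_*(\cos\theta+2\im\sin\theta)$. A curve that is $C^2$-close to an ellipse
is regular and simple and has positive curvature, so it bounds a convex region.
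Finally, $\Gamma_\e$ meets the imaginary axis where $\cos\theta=0$. Its tangent
there is horizontal, because $\Im\Gamma_\e$ is a smooth function of
$\sin\theta$.
\end{proof}

\section{Taylor expansion of $A$, $e_0$ and $e_2$}\label{sec3}

The function $R:=1/z'$ is holomorphic and periodic in the lower half-plane and
tends to $1$ at infinite depth. On the real line $R(-x)=\overline{R(x)}$ and
$\Im z'=-\e\sin x+\cO(\e^2)$. Hence
\begin{equation}\label{R}
R=1+\sum_{n\ge1}R_ne^{-\im nx}=1-\e e^{-\im x}+\cO(\e^2),\qquad R_n\in\bR .
\end{equation}

\begin{lem}[Exact identities]\label{exact}
One has $q=c|R|^2$ and
\begin{align}
cA&=\frac1R+\im c^2\bar RR'\label{A1}\\
&=1+c^2\sum_{j\ge1}jR_j^2
 +2c^2\sum_{n\ge1}\Big(\sum_{j\ge1}jR_jR_{j+n}\Big)\cos nx .\label{A2}
\end{align}
\end{lem}

\begin{proof}
The function $(V-c-\im B)z'$ extends holomorphically and periodically to the
lower half-plane, and tends to $-c$ at infinite depth. It is real on the real
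line, because the surface is a streamline. So it is constant, and
$V-c-\im B=-cR$. Since $\Re R=|R|^2X'$, this gives $q=c|R|^2$ and $B=c\Im R$.

Let $F$ be the right side of \eqref{A1}. Then
$\Im F=(Y+\frac12c^2|R|^2)'$, which vanishes by Bernoulli's law. Consequently
\[
F\,\frac{qX'}{c}=F\Re R=\Re(FR)=\Re(1+\im cqR')=1-qB',
\]
and $F=cA$ by \eqref{qA}. A real function is determined by its harmonics
$e^{\im nx}$ with $n\ge0$. Reading these off from \eqref{A1}, where $1/R$
contributes only the constant $1$, gives \eqref{A2}.
\end{proof}

Call an analytic family of periodic functions $f=\sum_{n\ge0}\e^nf^{(n)}(x)$
\emph{graded} if each $f^{(n)}$ is a trigonometric polynomial of degree at most
$n$. For such $f$, let $f^\flat(\zeta)$ be the formal power series whose $n$th
coefficient is the coefficient of $\e^ne^{-\im nx}$ in $f$. Sums, products,
conjugates, derivatives and analytic functions of graded families are graded.
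The lowest harmonic in a product comes from the lowest harmonics of the
factors, so
\[
(fg)^\flat=f^\flat g^\flat,\qquad \phi(f)^\flat=\phi(f^\flat),\qquad
(\im f')^\flat=\zeta\pa_\zeta f^\flat
\]
for $\phi$ analytic near the constant $f^{(0)}$.

\begin{lem}\label{edge}
The family $R$ is graded, and $R^\flat=1-T$, where
\begin{equation}\label{tree}
\zeta\pa_\zeta T=\frac{1}{1-T}-1,\qquad
T=\zeta+\zeta^2+\tfrac32\zeta^3+\cdots .
\end{equation}
Moreover $c=1+\frac12\e^2+\cO(\e^3)$.
\end{lem}

\begin{proof}
Let $n\ge1$ and suppose that $R^{(l)}$ has degree at most $l$ for all $l<n$.
The coefficient of $\e^n$ in the imaginary part of \eqref{A1} shows that
$\Im\,(\im\pa_x-1)R^{(n)}$ has degree at most $n$. Now $R^{(n)}$ contains only
harmonics $e^{-\im jx}$ with $j\ge1$, and $\im\pa_x-1$ multiplies them by
$j-1$. So $R^{(n)}$ has degree at most $n$. By induction $R$ is graded, and in
particular $R_n=\cO(\e^n)$.

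By \eqref{A2}, the $n$th harmonic of $cA$ is $\cO(\e^{n+2})$ for $n\ge1$. Thus
$(cA)^\flat=1$. Also $c^\flat=(\bar R)^\flat=1$, so \eqref{A1} gives
$1=1/R^\flat+\zeta\pa_\zeta R^\flat$. This is the equation in \eqref{tree}. By
\eqref{R} we have $T=\zeta+T_2\zeta^2+T_3\zeta^3+\cdots$, and the equation
yields $2T_2=T_2+1$ and $3T_3=T_3+2T_2+1$.

Finally, compare the coefficients of $e^{-\im x}$ in \eqref{A1} and \eqref{A2}:
\[
-R_1+c^2(R_1+2R_1R_2)=c^2R_1R_2+\cO(\e^5).
\]
Hence $c^2(1+R_2)=1+\cO(\e^4)$, where $R_2=-\e^2+\cO(\e^3)$.
\end{proof}

The next lemma contains everything that we use about the wave. Let $\Pi_-$ be
the Fourier projection onto the harmonics $e^{\im jx}$ with $j<0$.

\begin{lem}\label{data}
(i) One has $\kappa=1-\frac12\e^2+\cO(\e^3)$ and $A^{-1}=b_0+b(x)$, where
\begin{equation}\label{b}
b_0=1-\tfrac12\e^2+\cO(\e^3),\qquad
b=b_1\cos s-\e^4\cos2s+\cO(\e^5),\qquad b_1=\cO(\e^3),
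\end{equation}
and $b_0,b_1$ do not depend on $x$.

(ii) For $j=0,2$,
\begin{equation}\label{tails}
\Pi_-e_j=\gamma_j\e^{j+1}e^{-\im x}+\cO(\e^{j+2}),\qquad
\gamma_0=-k_0,\quad\gamma_2=-\tfrac16k_2(k_2-3)^2 .
\end{equation}
\end{lem}

\begin{proof}
(i) We have $1/q=|z'|^2/c$, where $z'=1+\e e^{-\im x}+\cO(\e^2)$ has mean $1$.
By Parseval's identity $\langle|z'|^2\rangle=1+\e^2+\cO(\e^3)$, which gives
$\kappa$. We also obtain $s=x+2\e\sin x+\cO(\e^2)$, and therefore
\[
\cos x=\cos s+\e(1-\cos2s)+\cO(\e^2),\qquad \cos2x=\cos2s+\cO(\e).
\]
By Lemma \ref{edge}, $R_1R_2=\e^3+\cO(\e^4)$ and
$R_1R_3=\frac32\e^4+\cO(\e^5)$. Thus \eqref{A2} gives
$\langle A\rangle=1+\frac12\e^2+\cO(\e^3)$ and
\begin{align*}
A&=\langle A\rangle+2cR_1R_2\cos x+3\e^4\cos2x+\cO(\e^5)\\
 &=\big(\langle A\rangle+2\e^4\big)+2cR_1R_2\cos s+\e^4\cos2s+\cO(\e^5).
\end{align*}
Taking the reciprocal proves \eqref{b}.

(ii) The family $s'=\kappa/(cR\bar R)$ is graded, and hence so is $s-x$. By
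\eqref{tree}, $(s'-1)^\flat=1/R^\flat-1=\zeta\pa_\zeta T$, so that
$(\im(s-x))^\flat=-T$. Thus $e^{\im k(s-x)}$ is graded, and
\[
\big(e^{\im k(s-x)}\big)^\flat=e^{-kT}
=1-k\zeta+\tfrac12k(k-2)\zeta^2-\tfrac16k(k-3)^2\zeta^3+\cdots .
\]
By \eqref{ej}, the coefficient of $\e^n$ in $e_j$ has no harmonic below $j-n$.
A negative harmonic therefore first appears for $n=j+1$. It is $e^{-\im x}$,
and its coefficient is that of $\zeta^{j+1}$ in $e^{-k_jT}$.
\end{proof}

\section{Taylor expansion of $M$}\label{sec4}

\begin{proof}[Proof of Theorem \ref{matrix}(ii)]
By analyticity we may take $\omega$ real and use \eqref{M}. All expansions in
$\e$ below hold for $(\omega,\mu)$ in a fixed neighborhood of
$(\frac34,\frac14)$.

Let $N:=|D_\mu|-D_\mu=2|D_\mu|\Pi_-$. By \eqref{transport} and Lemma
\ref{data}(i),
\begin{equation}\label{Qe}
\cQ e_j=(b_0\ell_j^2-\kappa k_j)\,e_j+\ell_j\Lambda(be_j)-qNe_j .
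\end{equation}
At $\e=0$ the operators $N$, $\Lambda$, $\Pi^\perp$ and $G$ are Fourier
multipliers. On $e^{-\im x}$, the values of $N$ and $G$ are
\[
n:=2(1-\mu),\qquad g:=\big[(\mu-1-\omega)^2-(1-\mu)\big]^{-1}.
\]

{\bf (The terms $(\cQ e_j,e_l)$).}
The second term of \eqref{Qe} contributes $\ell_j\ell_l(be_j,e_l)$. This is
$\cO(\e^3)$ on the diagonal, and by \eqref{b}
\[
(be_0,e_2)=\frac1{2\pi}\int_0^{2\pi}b\,e^{-2\im s}\,ds
=-\tfrac12\e^4+\cO(\e^5).
\]
For the third term, \eqref{tails} gives
\[
(qNe_j,e_l)=\kappa\big\langle N\Pi_-e_j\cdot\overline{\Pi_-e_l}\big\rangle
=n\gamma_j\gamma_l\,\e^{j+l+2}+\cO(\e^{j+l+3}).
\]

{\bf (The terms $(Gv_j,v_l)$).}
The projection $\Pi^\perp$ annihilates the first term of \eqref{Qe}. By
\eqref{b} and \eqref{tails},
\[
v_0=-n\gamma_0\,\e\,e^{-\im x}+\cO(\e^2),\qquad
v_2=\e^3\big(-n\gamma_2e^{-\im x}+f\big)+\cO(\e^4).
\]
Here $f$ comes from $b_1\cos s\cdot e_2$ and is a combination of $e^{\im x}$
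and $e^{3\im x}$. It does not contribute to the leading term of $(Gv_0,v_2)$,
because $Gv_0=-gn\gamma_0\e e^{-\im x}+\cO(\e^2)$. Hence
\[
(Gv_0,v_l)=gn^2\gamma_0\gamma_l\,\e^{l+2}+\cO(\e^{l+3})\quad(l=0,2),\qquad
(Gv_2,v_2)=\cO(\e^6).
\]

{\bf (Conclusion).}
With $K:=n+gn^2$, we have shown that
\begin{align*}
M_{00}&=b_0\ell_0^2-\kappa k_0-K\gamma_0^2\e^2+\cO(\e^3),\\
M_{22}&=b_0\ell_2^2-\kappa k_2+\cO(\e^3),\\
M_{20}&=-\big(\tfrac12\ell_0\ell_2+K\gamma_0\gamma_2\big)\e^4+\cO(\e^5).
\end{align*}
At the base point $n=\frac32$ and $g=\frac23$, so $K=3$. There we also have
\[
k_0=\tfrac14,\quad k_2=\tfrac94,\qquad
\ell_0=-\tfrac12,\quad\ell_2=\tfrac32,\qquad
\gamma_0=-\tfrac14,\quad\gamma_2=-\tfrac{27}{128}.
\]
Since $b_0$ and $\kappa$ both equal $1-\frac12\e^2+\cO(\e^3)$,
\[
b_0\ell_j^2-\kappa k_j=(k_j-\omega)^2-k_j
-\tfrac12\big(\ell_j^2+2k_j\ell_j-k_j\big)\e^2+\cO(\e^3).
\]
Up to the remainders allowed in \eqref{diag}, this is $w-2\delta+\frac18\e^2$
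for $j=0$ and $-3w+2\delta-\frac{27}8\e^2$ for $j=2$. As
$K\gamma_0^2=\frac3{16}$ at the base point, \eqref{diag} follows. Finally,
$\e^{-4}M_{20}$ is analytic, and its value at the base point is
\[
\frac12\cdot\frac12\cdot\frac32-3\cdot\frac14\cdot\frac{27}{128}
=\frac38-\frac{81}{512}=\frac{111}{512}.\qedhere
\]
\end{proof}

\end{document}
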